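\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\newcommand{\sO}{\mathcal O}
\newcommand{\sD}{\mathcal D}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bY}{\overline Y}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Def}{Def}

\title{Flops and the Weyl group cover of the Artin component\\
in all characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

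\begin{document}
\maketitle

\section{Introduction}

A deformation of a rational surface singularity may acquire a simultaneous
resolution after a finite base change. By a theorem of Artin \cite{Ar74},
valid in every characteristic, the deformations that do so sweep out an
irreducible component $A$ of the versal base, and there is a universal such
base change $R^h\to A$. Guided by Brieskorn's work on complex rational double
points, Burns and Rapoport \cite[Conjecture 7.4]{BR75} predicted that this
cover is always Galois, its group being the Weyl group $W$ of the
$(-2)$-curves on the minimal resolution. Shepherd-Barron \cite{SB21} proved
this. We give a shorter and more elementary proof of his theorem.

\begin{theorem}[= Theorem \ref{main}]
Over any field $k$, and over any coefficient ring for $k$, the group $W$ acts
effectively on the smooth scheme $R^h$, with quotient the normalization of
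$A$. The fixed scheme of the reflection in a positive root $r$ is the smooth
divisor over which $r$ remains an effective curve.
\end{theorem}

Theorem \ref{main} contains all four parts of the main theorem of
\cite[\S2]{SB21}, including the case of non-affine surfaces. We do not revisit
the applications to flag varieties that are drawn from it there.

Here is the background. For rational double points in characteristic zero or
good characteristic, the cover can be constructed from equations, from del
Pezzo surfaces or from simple algebraic groups \cite{Br70,Ty70,Sl80,SB01}; see
\cite{Ko23} for the Lie-theoretic method in mixed characteristic. Wahl
\cite{Wa79} deduced the conjecture for all rational singularities in
characteristic zero. These methods need the singularity to be determined by
its Dynkin diagram, which fails in bad characteristic. The proof in
\cite{SB21} instead adds $\ell$-adic markings and polarizations to Artin's
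functor. This produces a non-separated scheme with an action of an extension
of $W$ by diagram automorphisms, whose separated quotient is shown to be a
union of copies of $R^h$. The fixed loci are then found by a further argument,
which uses both flops and Wahl's results in characteristic zero.

Our observation is that the flops are enough. Flopping a $(-2)$-curve $E_i$ in
the universal resolution gives another resolution of the same family, hence a
map $\tau_i:R^h\to R^h$. The flop acts on degrees of line bundles as the
reflection in $E_i$, and a resolution is determined by an ample line bundle.
Since $W$ permutes its chambers simply transitively, it follows at once that
the $\tau_i$ generate a copy of $W$ and that this is the whole Galois group.
The fixed loci are read off from the equation $u_1v_1+u_2v_2=t$ of the flop.
So we need no new moduli spaces, no $\ell$-adic cohomology and no results from
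characteristic zero.

The ingredients have a long history. The flop is Atiyah's \cite{At58}, and is
the elementary modification of \cite{BR75}. That an ample bundle determines a
model goes back to Matsusaka and Mumford \cite{MM64}, and chambers of
polarizations are used in \cite{BR75} and \cite{SB21}. Markman \cite{Ma10}
obtains reflections from flops for complex symplectic resolutions, where the
Galois property comes from the local Torelli theorem. Closest to our
Proposition \ref{torsor} is the work of Liedtke and Matsumoto \cite{LM18} and
of Chiarellotto, Lazda and Liedtke \cite{CLL19}, who describe the smooth models
of a K3 surface over a discrete valuation ring by means of flops and a Weyl
group. What we add is to perform the flop over the whole of $R^h$, in a form
that commutes with base change. Section \ref{res} consists of known material
\cite{Ar74,BW74,Wa79}, with proofs for completeness. The argument itself
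occupies Sections \ref{flop} and \ref{cover}.

\section{Simultaneous resolution}\label{res}

Let $k$ be a field, and let $\Lambda$ be $k$ or an excellent (for example,
complete) discrete valuation ring with residue field $k$. Let $S$ be a
$\Lambda$-scheme of finite type with a $k$-point $s$. Let $f:X\to S$ be a flat
family of geometrically normal surfaces, versal at $s$ for deformations over
$\Lambda$, whose non-smooth locus $\Sigma$ is finite over $S$. Put
$X^\circ=X\setminus\Sigma$.

Suppose that $X_s$ is singular, with rational singularities. Let
$X'_s\to X_s$ be the minimal resolution, $F$ its reduced exceptional curve,
and $\omega$ and $\Theta$ its canonical and tangent bundles. Let
$E_1,\dots,E_l$ be the components of $F$ on which $\omega$ has degree zero; on
the others it has positive degree. As in \cite{SB21}, it is understood that
$X'_s$ is smooth over $k$ and that $E_i\cong\PP^1_k$, both of which are
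automatic when $k=\bar k$. Also as there, we assume that
\begin{equation}\label{vanish}
H^2(X'_s,\Theta(-\log F))=0,
\end{equation}
which is automatic when $X_s$ is affine.

Put $Q=\bigoplus\Z E_i$ and $P=\Hom(Q,\Z)$. A root $r\in Q$ defines the
reflection $\sigma_r(x)=x+(x\cdot r)r$. The Weyl group $W$ is generated by the
$\sigma_i=\sigma_{E_i}$, and acts faithfully on $Q$ and on $P$. We regard
positive roots as effective divisors on $X'_s$.

For an $S$-scheme $V$, a \emph{resolution} of $X_V$ is a proper morphism
$Y\to X_V$, from an algebraic space smooth over $V$, that is the minimal
resolution on each geometric fibre. It is an isomorphism over $X_V^\circ$.
Apart from general foundations we quote two results.

\begin{itemize}
\item[(A)] \cite[Theorem 1]{Ar74} The functor of isomorphism classes of
resolutions is represented by a locally quasi-separated algebraic space $R$,
locally of finite type over $S$.
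\item[(L)] \cite[Theorem 12.1]{Li69} Let $U$ be a proper scheme over a
noetherian local ring, with fibres of dimension $\le1$ and $H^1(U,\sO_U)=0$.
A line bundle of degree $\ge0$ on every curve in the closed fibre is generated
by its sections, and it is trivial if all these degrees are zero.
\end{itemize}

Let $R^h$ be the henselization of $R$ at the $k$-point $X'_s$. We write
$T=R^h=\Spec B$, let $\fm\subset B$ be the maximal ideal, and let
$\pi:Y\to X_T$ be the universal resolution. From now on we replace $S$ by its
henselization $S^h$ at $s$. Minimal resolutions are unique, so $R\to S$ is
bijective on geometric points and is an isomorphism away from $f(\Sigma)$.
Hence $T\to S$ is finite, and is \'etale away from $f(\Sigma)$.

By a \emph{local base} we mean a noetherian henselian local scheme $V$ with a
local morphism to $S$. Put $T(V)=\Hom_S(V,T)$. Every resolution of $X_V$ has
closed fibre $X'_s$, up to an extension of the residue field that we omit from
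the notation. So the universal property of henselization gives a bijection
\begin{equation}\label{univ}
T(V)\longrightarrow\{\text{resolutions of }X_V\}/\cong,\qquad
a\longmapsto Y_a=a^*Y.
\end{equation}

\begin{lemma}\label{versal}
$Y\to T$ is a versal deformation of $X'_s$, and $T$ is formally smooth over
$\Lambda$. Over $\bar k$, the obstructions to extending the components $F_j$
of $F$ define a surjection $\kappa=(\kappa_j)$ from the tangent space of
$T/\Lambda$ onto $\bigoplus_jH^1(\sO_{F_j}(F_j))$.
\end{lemma}

\begin{proof}
Let $V\subset V'$ be a thickening of artinian local $\Lambda$-schemes with
residue field $k$, let $a\in T(V)$, and let $Y'$ be a flat lifting of $Y_a$ to
$V'$. The singularities are rational, so the direct image of $\sO_{Y'}$ on the
space $X_s$ is a flat lifting of $\sO_{X_V}$. By the versality of $f$ this
lifting is $X_{V'}$ for some extension $V'\to S$. Then $Y'$ is a resolution of
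$X_{V'}$, and it extends $a$ to $V'$. So $Y$ is versal. Now apply
\eqref{vanish} to the sequence
\[
0\to\Theta(-\log F)\to\Theta\to\textstyle\bigoplus_j\sO_{F_j}(F_j)\to0
\]
over $\bar k$. It gives $H^2(\Theta)=0$, whence the smoothness of $T$, and it
gives the surjectivity of $\kappa$.
\end{proof}

Next we shrink $X$. Algebraic spaces glue in the \'etale topology, so $R$, $T$
and $\kappa$ are unchanged if $X$ is replaced by an \'etale neighbourhood of
$\Sigma$ (an \'etale $X$-scheme that is an isomorphism over $\Sigma$). After
pull-back to $T$, the limit of these neighbourhoods is the henselization of
$X_T$ at the singular points of $X_s$. Over this limit every line bundle on
$F$ extends to $Y$: it extends formally because $\dim F=1$, and Grothendieck's
existence theorem and Artin approximation do the rest. So we may assume that
\emph{$X$ is affine, and that for each component of $F$ there is a line bundle
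on $Y$ with positive degree on it, equal to $1$ if it is an $E_i$, and degree
zero on the other components}.

For a local base $V$, every point of $\Sigma_V$ specializes to the closed
fibre. So a line bundle on $Y_a$ with positive degree on each component of $F$
is ample; in particular $\pi$ is projective and $Y$ is a scheme. Likewise
$R^1\pi_*\sO_Y=0$ by Nakayama's lemma, since this top direct image commutes
with base change.

Let $Z\ne0$ be an effective divisor supported on $F$. Then $H^0(\sO_Z(Z))=0$,
because $H^0(\sO(Z))=H^0(\sO)$ and $H^1(\sO)=0$ on $X'_s$. So the Hilbert
scheme of $Y/T$ is unramified at $[Z]$. As $T$ is henselian, its local scheme
at $[Z]$ is a closed subscheme $D_Z\subset T$, the \emph{locus where $Z$
survives}. Thus $a\in T(V)$ factors through $D_Z$ if and only if $Z$ extends
to a divisor in $Y_a$ that is flat and proper over $V$. This locus depends
only on the formal neighbourhood of $F$, so it was not affected by shrinking
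$X$.

\begin{lemma}\label{generic}
The generic fibre of $X_T\to T$ is smooth.
\end{lemma}

\begin{proof}
Write $\widehat B\otimes_\Lambda k=k[[x_1,\dots,x_n]]$. As $\Sigma$ is finite
over $S$, it is enough to prove this with
$T'=\Spec\bar k[[x_1,\dots,x_n]]$ in place of $T$. Suppose that the geometric
generic fibre of $Y_{T'}$ contains an integral exceptional curve. Take its
closure over a discrete valuation ring dominating $T'$. The closed fibre is a
divisor $Z=\sum n_jF_j\neq0$ with $\chi(\sO_Z)\le1$. The locus
$D_Z\subset T'$ contains the generic point, so $D_Z=T'$.

If $g=\prod g_j^{n_j}$ is a local equation of $Z$, then the first-order
obstruction to extending $Z$ is induced on $H^1$ by
\[
\Theta\to\sO(Z)/\sO,\qquad
\partial\mapsto\partial g/g=\textstyle\sum_j n_j\,\partial g_j/g_j .
\]
So it is $\sum n_j\iota_j\kappa_j$, where, for $n_j>0$, the map
$\iota_j:H^1(\sO_{F_j}(F_j))\to H^1(\sO_Z(Z))$ is the natural one. The
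obstruction vanishes and $\kappa$ is onto, so each $n_j\iota_j$ is zero. But
$\iota_j$ is Serre dual to the restriction
$H^0(\omega|_Z)\to H^0(\omega|_{F_j})$, which is non-zero because, by (L),
$\omega$ is generated by its sections. So every $n_j$ is zero in $k$. That is,
$k$ has characteristic $p>0$ and $Z=pZ'$. Rationality gives
$\chi(\sO_{Z'})\ge1$, and so
$\chi(\sO_Z)=p\,\chi(\sO_{Z'})-\binom p2(Z')^2>1$, a contradiction.
\end{proof}

\section{Flopping a $(-2)$-curve}\label{flop}

We first recall Atiyah's flop. Given $t\in\fm$, let $\mathbb G_m$ act on
\[
\{u_1v_1+u_2v_2=t\}\subset\mathbb A^4_B
\]
with weight $1$ on $u=(u_1,u_2)$ and weight $-1$ on $v=(v_1,v_2)$. Let $C^+$
and $C^-$ be the quotients of the open sets $u\ne0$ and $v\ne0$. Let $C$ be
the $B$-scheme of $2\times2$ matrices $m$ with determinant $0$ and trace $t$.
The formula $m_{\alpha\beta}=u_\alpha v_\beta$ defines projective morphisms
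$C^\pm\to C$ with the following properties.

\begin{itemize}
\item[(a)] They are isomorphisms away from $\{m=0\}\cong\Spec B/t$, over which
their fibres are $\PP^1$. Both $C^\pm$ are smooth over $B$. For example,
$u_1/u_2$ and $m_{21}$ are coordinates on the chart $u_2\neq0$ of $C^+$.
\item[(b)] Modulo $t$, the rule $(v_1:v_2)=(u_2:-u_1)$ identifies $C^+$ with
$C^-$ over $C$.
\item[(c)] The functions of weight $d$ form line bundles
$\sO\langle d\rangle$ on $C^\pm$, which agree where $m\ne0$ and have degree
$\pm d$ on the exceptional $\PP^1$. If $d\ge-1$ then, after any base change of
$B$, every section of $\sO\langle d\rangle$ on $C^+$ is a polynomial in $u,v$,
and so is also a section on $C^-$. In particular $H^0(C^+,\sO)=H^0(C,\sO)$.
\end{itemize}
For (c), note that $C^+$ is cut out by the non-zero-divisor $u_1v_1+u_2v_2-t$
in the total space of $\sO_{\PP^1}(-1)^{\oplus2}$. On that space the sections
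of $\sO\langle d\rangle$ are the polynomials of weight $d$, and its $H^1$
vanishes for $d\ge-1$.

Now fix $E=E_i$. The next lemma says that $Y$ looks like $C^+$ near $E$.

\begin{lemma}\label{model}
There are a projective $X_T$-morphism $Y\to\bY$ that contracts $E$ to a point
$q$, an element $t\in\fm$, and an \'etale $B$-morphism from an open
neighbourhood of $q$ to $C$, such that over this neighbourhood $Y$ is the
pull-back of $C^+$.
\end{lemma}

\begin{proof}
A line bundle on $Y$ of degree zero on $E$ and positive degree on the other
components of $F$ is generated by its sections, by (L). Let $Y\to\bY$ be the
Stein factorization of the resulting map to a projective space over $X_T$.
Then $E$ is, as a set, the fibre over a $k$-point $q$. Let $\sO_q$ be the
local ring of $\bY$ at $q$, and put $U=Y\times_{\bY}\Spec\sO_q$ and
$U_s=U\otimes_Bk$.

Let $N$ be a line bundle on $U$ with $N\cdot E\ge-1$. Then $H^1(E,N(-nE))=0$
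for all $n\ge0$, so $H^1(U_s,N)=0$ by the theorem on formal functions. By
Nakayama's lemma and base change, $H^1(U,N)=0$ and
$H^0(U,N)\otimes_Bk=H^0(U_s,N)$.

Choose $L$ on $U$ with $L\cdot E=1$. By (L) it is generated by two sections
$u_1,u_2$, and $L^{-2}|_{U_s}$ has a section $e$ with divisor $E$. Let
$J\subset\sO_q$ be the ideal of all $u_1v_1+u_2v_2$ with
$v_1,v_2\in H^0(U,L^{-1})$. The Koszul sequence
\[
0\to L^{-2}\to L^{-1}\oplus L^{-1}\to\sO_U\to0
\]
gives $\sO_q/J\cong H^1(U,L^{-2})$, so that
\[
(\sO_q/J)\otimes_Bk\cong H^1(U_s,\sO(E))\cong H^1(\sO_E(E))\cong k .
\]
Since $B$ is henselian, $\sO_q/J$ is finite over $B$, and hence is a quotient
of $B$. Thus $\sO_q=B+J$ and $\fm\sO_q=\fm+\fm J$. Lift the pair
$(eu_2,-eu_1)$ to sections $(v_1,v_2)$ of $L^{-1}$ on $U$. Then
$u_1v_1+u_2v_2\in\fm\sO_q$. So, after changing $v_1,v_2$ by elements of
$\fm H^0(U,L^{-1})$, we have
\[
u_1v_1+u_2v_2=t\in\fm .
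\]

These sections define compatible morphisms $Y\to C^+$ and $\bY\to C$ over a
neighbourhood of $q$. On $U_s$ we have $m_{21}=eu_2^2$ and $m_{12}=-eu_1^2$.
So, by (a), the first morphism is \'etale along $E$ and takes $E$
isomorphically to the exceptional $\PP^1_k$. It therefore identifies the
formal completions along these two curves. By the theorem on formal functions
$\bY\to C$ induces an isomorphism of complete local rings at $q$, so it is
\'etale there. Finally, $Y\to\bY\times_CC^+$ is a proper morphism that
identifies the completions along the fibres over $q$, so it is an isomorphism
over a neighbourhood of $q$.
\end{proof}

In this neighbourhood the locus $m=0$ is \'etale over the henselian scheme
$\Spec B/t$. After shrinking, it is a single copy $\Delta$ of $\Spec B/t$.
Being finite over $T$, it is closed in $\bY$. Replace $C^+$ by $C^-$ over the
neighbourhood, and leave $Y$ unchanged over $\bY\setminus\Delta$. The result
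$Y^-$ is proper over $X_T$ and smooth over $T$, and by (a) and (b) it has the
same fibres as $Y$. So it is a resolution of $X_T$, and \eqref{univ} gives an
$S$-morphism
\[
\tau=\tau_i:T\to T\qquad\text{with}\qquad Y_\tau=Y^- .
\]
For every $a\in T(V)$ we then have $Y_{\tau a}=a^*Y^-$.

\begin{proposition}\label{tau}\leavevmode
\begin{enumerate}
\item Let $a\in T(V)$, let $N$ be a line bundle on $Y_a$ and put $d=N\cdot E$.
There is a line bundle $N^-$ on $Y_{\tau a}$ that agrees with $N$ away from
$\Delta$ and restricts to $N|_{X'_s}(dE)$ on $X'_s$. If $d\ge-1$ then every
section of $N$ extends to a section of $N^-$.
\item The subschemes $\Fix(\tau)$ and $D_E$ of $T$ are both defined by $t=0$.
\item If $r\ne E$ is a positive root then $\tau$ maps $D_r$ into
$D_{\sigma_i(r)}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) By (L), $N\cong\sO\langle d\rangle$ over a neighbourhood of $q$ in
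$\bY_V$, and this neighbourhood contains the local scheme $\Delta_V$. Define
$N^-$ by using there the bundle $\sO\langle d\rangle$ of $C^-$. On $X'_s$ it
agrees with $N$ away from $E$ and has degree $-d$ on $E$, so it is $N(dE)$.
The statement about sections follows from (c) by flat base change.

(ii) Let $V$ be a non-empty closed subscheme of $T$. If $t=0$ on $V$, then
$Y_V\cong Y^-_V$ by (b), and the locus $v=0$ extends $E$ over $V$. So $V$ lies
in $\Fix(\tau)$ and in $D_E$.

If $V\subset D_E$, then $(u_1:u_2)$ identifies the extension of $E$ with
$\PP^1_V$. On it $v_1,v_2$ are sections of $\sO_{\PP^1}(-1)$, so they vanish,
and $t=0$ on $V$.

If $V\subset\Fix(\tau)$, then $Y_V\cong Y^-_V$ over $X_V$. This isomorphism
preserves the functions $m_{\alpha\beta}$, because $X_V^\circ$ is
schematically dense. At the generic point $\xi$ of $E$, the function $m_{21}$
divides $m_{11}=(u_1/u_2)m_{21}$ on $Y_V$ and divides
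$m_{22}=(v_2/v_1)m_{21}$ on $Y^-_V$. So it divides $t=m_{11}+m_{22}$. By (a),
$\sO_{Y_V,\xi}/(m_{21})$ is faithfully flat over $V$. Hence $t=0$ on $V$.

(iii) Take $V=D_r$ and let $\sZ\subset Y_V$ extend $r$. Since $(r-E)^2<0$, we
have $d=r\cdot E\ge-1$. By (i) the section of $\sO(\sZ)$ that defines $\sZ$
extends to $Y^-_V$. Its zero scheme $\sZ^-$ agrees with $\sZ$ away from
$\Delta$, so it is proper over $V$. Its closed fibre is the divisor
$r+dE=\sigma_i(r)$. Being locally defined by one equation that is a
non-zero-divisor on the closed fibre, $\sZ^-$ is flat over $V$.
\end{proof}

\section{The Weyl group cover}\label{cover}

Call a local base $V$ \emph{admissible} if it is regular and the generic fibre
of $X_V$ is smooth. By Lemmas \ref{versal} and \ref{generic}, $T$ is
admissible. If $V$ is admissible and $a\in T(V)$, then $Y_a$ is regular and
$Y_a\setminus X^\circ_V$ has codimension at least $2$. So a line bundle $N$ on
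$X_V^\circ$ extends uniquely to a line bundle $N_a$ on $Y_a$, with the same
sections. Define
\[
\delta_a:\Pic X^\circ_V\to P,\qquad\delta_a(N)(r)=N_a\cdot r .
\]
This is surjective, by the way in which we shrank $X$. Proposition
\ref{tau}(i) says that
\begin{equation}\label{reflect}
\delta_{\tau_ia}=\sigma_i\circ\delta_a .
\end{equation}
Let $\sD=\{\lambda\in P:\lambda(E_i)>0\text{ for all }i\}$ be the open
dominant chamber.

\begin{lemma}\label{rigid}
Let $V$ be admissible and $a,b\in T(V)$. If $\delta_a(N)$ and $\delta_b(N)$
both lie in $\sD$ for some $N$, then $a=b$.
\end{lemma}

\begin{proof}
Tensor $N$ with a high power of $\Omega^2_{X_V^\circ/V}$. Then $N_a$ and $N_b$
have positive degree on every component of $F$, so both are ample. Hence $Y_a$
and $Y_b$ are both isomorphic over $X_V$ to
$\Proj\bigoplus_{n\ge0}H^0(X^\circ_V,N^n)$. Now apply \eqref{univ}.
\end{proof}

\begin{proposition}\label{torsor}
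The rule $\sigma_i\mapsto\tau_i$ defines an action of $W$ on $T$ over $S$. If
$V$ is admissible and $T(V)\neq\emptyset$, then $W$ acts simply transitively
on $T(V)$.
\end{proposition}

\begin{proof}
Suppose that $\sigma_{i_1}\cdots\sigma_{i_n}=1$, and put
$g=\tau_{i_1}\cdots\tau_{i_n}\in T(T)$. Then $\delta_g=\delta_{\mathrm{id}}$
by \eqref{reflect}, so $g=\mathrm{id}$ by Lemma \ref{rigid}. Therefore $W$
acts, and $\delta_{wa}=w\circ\delta_a$. As $\delta_a$ is onto, the action on
$T(V)$ is free.

Given $a,b\in T(V)$, choose $N'$ and $N''$ with $\delta_a(N')$ and
$\delta_b(N'')$ in $\sD$. Put $N=N'\otimes(N'')^n$ with $n\gg0$. Then
$\delta_b(N)\in\sD$, and $\delta_a(N)$ vanishes on no root. So some $w\in W$
moves $\delta_a(N)$ into $\sD$, and $wa=b$ by Lemma \ref{rigid}.
\end{proof}

Let $A$ be the image of $R^h$ in $S^h$, with its reduced structure, and let
$\widetilde A$ be its normalization. Smoothness of henselian local schemes
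over $\Lambda$ means formal smoothness, and $X_s$ denotes again the original
surface.

\begin{theorem}\label{main}\leavevmode
\begin{enumerate}
\item $A$ is an irreducible component of $S^h$. The group $W$ acts effectively
on $R^h$, and the map $R^h\to A$ identifies $R^h/W$ with $\widetilde A$.
\item $R^h$ is smooth over $\Lambda$ and carries a versal deformation of
$X'_s$.
\item For each positive root $r$, the fixed scheme of $\sigma_r$ is the locus
$D_r$ where $r$ survives. It is a divisor, smooth over $\Lambda$. The divisors
$D_{E_1},\dots,D_{E_l}$ are transverse relative to $\Lambda$.
\item If $\Def_{X_s}$ is formally smooth over $\Lambda$, then $R^h/W=S^h$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma \ref{generic} the finite morphism $T\to S$ is \'etale at the
generic point. So $A$ is a component of $S$, and the extension $K/K_0$ of the
function fields of $T$ and $A$ is separable. Let $K'$ be its Galois closure.
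Choose a discrete valuation ring of $K'$ that dominates $\sO_A$, and let $V$
be the spectrum of its henselization. Then $V$ is admissible. Since $B$ is
integral over $\sO_A$, the $K_0$-embeddings of $K$ in $K'$ give $[K:K_0]$
distinct elements of $T(V)$. By Proposition \ref{torsor},
$[K:K_0]\le\#W$ and $W$ acts faithfully on $K$. So $K^W=K_0$. As $B$ is normal
and finite over $\sO_A$, the ring $B^W=B\cap K_0$ is the normalization of
$\sO_A$.

(ii) This is Lemma \ref{versal}.

(iii) By Proposition \ref{tau}(ii), $\Fix(\sigma_i)=D_{E_i}$ is defined by one
equation $t_i$. Its tangent space relative to $\Lambda$ is the kernel of the
component of $\kappa$ that belongs to $E_i$. Since $\kappa$ is onto, these
components are independent linear forms, and hence so are $dt_1,\dots,dt_l$.
This proves (iii) for the simple roots.

If $r\ne E_i$ is a positive root, then so is $r'=\sigma_i(r)$. Proposition
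\ref{tau}(iii), applied to $r$ and to $r'$, gives $\sigma_i(D_r)=D_{r'}$.
Also $\sigma_i(\Fix(\sigma_r))=\Fix(\sigma_{r'})$, since
$\sigma_{r'}=\sigma_i\sigma_r\sigma_i$. Every positive root is reached from a
simple one by such steps, and (iii) follows.

(iv) In this case the versal base $S^h$ is regular, so
$S^h=A=\widetilde A$.
\end{proof}

\begin{remark}
(1) The proof of Lemma \ref{generic} shows that $R^h\otimes_\Lambda k$ is
admissible. So, by Proposition \ref{torsor}, $W$ also acts effectively on it,
even in characteristic $2$.

(2) In \cite{SB21} it is further assumed that $H^2(X'_s,\sO)=0$, and that
either $X_s$ is affine or $\Def_{X_s}$ is formally smooth. Neither assumption
has been used for (i)--(iii).
\end{remark}

\end{document}
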